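\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\check S}

\title{A barrier proof of the homogenization rate for Hamilton--Jacobi
equations with supercritical viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Wang and Zhang recently showed that the equation
\[
-\partial_tu_\eps+H(x/\eps,\partial_xu_\eps)=\eps^\sigma\Delta u_\eps,
\qquad \sigma>1,
\]
with a periodic Tonelli Hamiltonian and a Lipschitz terminal datum,
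homogenizes at the rate $O(\eps^{\min\{\sigma-1,1\}})$. We give a short proof
of their theorem. The two Lax--Oleinik operators, applied to the inviscid
solution for one unit of microscopic time, produce an upper and a lower barrier
for the viscous solution. No regularity estimate for $u_\eps$ is needed.
An explicit subsolution shows that the resulting bound is sharp at all times.
\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$, $\sigma>1$ and a Lipschitz function $\varphi:\R^n\to\R$. For
$\eps\in(0,1)$ we study
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&-\partial_tu_\eps+H(x/\eps,\partial_xu_\eps)=\eps^\sigma\Delta u_\eps
 &&\text{in }\R^n\times(-\infty,T),\\
&u_\eps(\cdot,T)=\varphi &&\text{on }\R^n,
\end{aligned}
\right.
\end{equation}
where $H$ is a periodic \emph{Tonelli Hamiltonian}:
\begin{itemize}
\item[(H1)] $H\in C^2(\R^n\times\R^n)$, and $H(y,p)$ is $\Z^n$-periodic in $y$;
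\item[(H2)] $\partial_{pp}H(y,p)$ is positive definite for all $(y,p)$;
\item[(H3)] $H(y,p)/|p|\to+\infty$ as $|p|\to\infty$.
\end{itemize}
By convexity and periodicity, the limit in (H3) is uniform in $y$. A
\emph{solution} of \eqref{eq:main} means, as usual, a continuous viscosity
solution such that $u_\eps-\varphi$ is bounded on bounded time intervals.
The limit problem is
\begin{equation}\label{eq:eff}
-\partial_tu+\overline H(\partial_xu)=0\quad\text{in }\R^n\times(-\infty,T),
\qquad u(\cdot,T)=\varphi,
\end{equation}
where $\overline H(p)$ is the only constant for which the first-order cell
problem
\begin{equation}\label{eq:cell}
H(y,p+\partial_y\chi)=\overline H(p),\qquad y\in\T^n=\R^n/\Z^n,
\end{equation}
has a viscosity solution $\chi$.

Without viscosity, the convergence to \eqref{eq:eff} goes back to
\cite{LPV,Ev}. The rate $O(\eps^{1/3})$ was proved in \cite{CDI}. For convex
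Hamiltonians, Tran and Yu \cite{TY} reached the optimal rate $O(\eps)$ by
adapting an argument of Burago \cite{Bur}; one of the two inequalities was
known from \cite{MTY}. The joint limit of homogenization and vanishing
viscosity was studied in \cite{HI,CCM}. For the critical exponent $\sigma=1$,
which has a different cell problem, sharp rates are given in
\cite{QSTY,LTY,CCCPQ}.

For $\sigma>1$ the optimal rate is due to Liu, Wang and Zhang \cite{LWZ}. They
quote \cite{TY} for the inviscid problem, and their main task is to bound the
viscous solution from below by the inviscid one. To do so they integrate the
Laplacian of a sup-convolution against the solution of a Fokker--Planck
equation and estimate the entropy of that solution, in the line of
\cite{CD,CG,WZ}. Their proof also uses a Bernstein estimate, stochastic
control, a Riccati bound for the Hessian supported by Schauder theory, and a
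mollification of the datum. The purpose of this note is to replace all of these
steps by two applications of the comparison principle.

\subsection{Main result}
The following statement contains \cite[Theorem 1.1]{LWZ}.

\begin{thm}\label{thm:main}
Assume {\rm(H1)--(H3)}, and let $\varphi$ be $\ell$-Lipschitz. Let $u_\eps$ and
$u$ solve \eqref{eq:main} and \eqref{eq:eff}. There is a constant
$C_0=C_0(H,n,\ell)$ such that, for all $\eps\in(0,1)$, $\sigma>1$ and $t\le T$,
\begin{equation}\label{eq:rate}
\|u_\eps(\cdot,t)-u(\cdot,t)\|_{L^\infty(\R^n)}
\le C_0\big(\eps+\eps^{\sigma-1}(T-t)\big)
\le C_0\big(1+(T-t)\big)\eps^{\min\{\sigma-1,1\}}.
\end{equation}
If moreover $\varphi\in C^2(\R^n)$ has bounded second derivatives, then
\begin{equation}\label{eq:rateC2}
\|u_\eps(\cdot,t)-u(\cdot,t)\|_{L^\infty(\R^n)}
\le C_1\big(\min\{T-t,\eps\}+\eps^{\sigma-1}(T-t)\big),
\end{equation}
with $C_1=C_1(H,n,\ell,\|\Delta\varphi\|_{L^\infty})$.
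\end{thm}

The exponent was shown to be optimal in \cite[Theorem 1.2]{LWZ} by means of the
pendulum. A single barrier for the same example matches the whole right-hand
side of \eqref{eq:rateC2}.

\begin{thm}\label{thm:sharp}
Let $n=1$, $H(y,p)=\frac12p^2+\cos y-1$ (of period $2\pi$) and
$\varphi\equiv0$. For all $\eps\in(0,1)$, $\sigma>1$ and $t\le T$,
\[
u_\eps(\pi\eps,t)-u(\pi\eps,t)
\ge\tfrac12\big(\min\{T-t,\eps\}+\eps^{\sigma-1}(T-t)\big).
\]
\end{thm}

\begin{rmk}\label{rmk:intro}\leavevmode
\begin{itemize}
\item[(i)] At the microscopic scale the viscosity is $\nu=\eps^{\sigma-1}$, and
the lower bound calls for a semiconvex subsolution close to the inviscid
solution. A quadratic sup-convolution of width $\delta$ leaves an error of order
$\delta$ in the equation, because $H$ depends on $y$. This error accumulates in
time and forces $\delta$ to be small, which spoils the semiconvexity. We take
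the sup-convolution whose kernel is the action itself. It leaves no error in the
equation, so its width can be $1$. It moves the solution by $O(1)$, that is, by
$O(\eps)$ in the original variables, and \eqref{eq:rate} allows this.

\item[(ii)] This regularization is borrowed from weak KAM theory \cite{Fa}.
Bernard \cite{Ber} used the fact that the Lax--Oleinik operators preserve
stationary subsolutions and make them semiconcave or semiconvex to construct
$C^{1,1}$ critical subsolutions, in analogy with Lasry and Lions \cite{LL}. The
passage from a one-sided Hessian bound to a one-sided vanishing viscosity
estimate is classical \cite{Li}. Forward and backward barriers built from
Hopf--Lax profiles and correctors appear for $\sigma=1$ in \cite{CCCPQ}, which
also describes related work of Qin. The stationary counterpart of our viscosity
estimate, an $O(\nu)$ rate for the ergodic constant, was proved by other means
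in \cite{TZ}. What is added here is the use of Bernard's regularization, at unit
scale and on the evolution problem, as a barrier for \eqref{eq:main}.

\item[(iii)] The growth condition on $\partial_yH\cdot p$ imposed in \cite{LWZ}
for the Bernstein method plays no role in our estimates. Moreover, the
smoothness and strict convexity of $H$ enter only through the semiconcavity
\eqref{eq:scL} of the Lagrangian. Thus the proof also covers
$H=\frac12|p|^2+V(y)$ with $V$ periodic and merely semiconvex, which bears on
the question about regularity in \cite[Remark 1.3(iv)]{LWZ}. We do not discuss
the non-convex results of that paper.
\end{itemize}
\end{rmk}

\medskip
\noindent{\bf Organization of the paper.}
Section~\ref{s2} rescales the problem and collects standard facts about the
Lax--Oleinik operators. Theorem~\ref{thm:main} is proved in Section~\ref{s3},
which includes a short proof of the Tran--Yu estimate, so that no quantitative
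homogenization result is assumed. Theorem~\ref{thm:sharp} is proved in
Section~\ref{s4}. Appendix~\ref{app} verifies the comparison principle in the
form we use.

\section{Preliminaries and setting}\label{s2}

\subsection{Rescaling and comparison}
Put
\[
\nu=\eps^{\sigma-1},\qquad \phi_\eps(y)=\eps^{-1}\varphi(\eps y),\qquad
w(y,s)=\eps^{-1}u_\eps(\eps y,T-\eps s).
\]
Then $\phi_\eps$ is $\ell$-Lipschitz, $w(\cdot,0)=\phi_\eps$, and $w$ solves
\begin{equation}\label{eq:w}
\partial_sw+H(y,\partial_yw)=\nu\Delta w\qquad\text{in }\R^n\times(0,\infty).
\end{equation}
We shall compare $w$ only with Lipschitz functions, for which no structure
condition on $H$ is required.

\begin{prop}[Comparison]\label{prop:comp}
Let $H$ be continuous and periodic in $y$. Let $f,g\in C(\R^n\times[0,\infty))$
be a viscosity subsolution and a viscosity supersolution of \eqref{eq:w},
respectively. Suppose that $f-g$ is bounded above on bounded time intervals, and
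that one of $f,g$ is Lipschitz in $y$ uniformly in $s$. If $f\le g$ at $s=0$,
then $f\le g$ everywhere.
\end{prop}

\subsection{Optimal control formula}
The Lagrangian $L(y,q)=\max_p\{p\cdot q-H(y,p)\}$ is $C^2$, periodic in $y$, and
convex and uniformly superlinear in $q$. Also
$H(y,p)=\max_q\{p\cdot q-L(y,q)\}$. By Taylor's formula, for every $R$ there is
$\Lambda_R$ such that
\begin{equation}\label{eq:scL}
L(y+h,q+k)+L(y-h,q-k)-2L(y,q)\le\Lambda_R(|h|^2+|k|^2)
\quad\text{if }|q|\le R,\ |h|,|k|\le1.
\end{equation}
An \emph{arc} is an absolutely continuous curve $\gamma:[a,b]\to\R^n$ with
finite action $A(\gamma)=\int_a^bL(\gamma,\dot\gamma)$. Its \emph{duration} is
$b-a$ and its \emph{displacement} is $\gamma(b)-\gamma(a)$. For a Lipschitz
function $f$ and $s\ge0$, the Lax--Oleinik operators are
\[
S_sf(y)=\min_{\gamma(s)=y}\big\{f(\gamma(0))+A(\gamma)\big\},\qquad
\cS_sf(y)=\max_{\gamma(0)=y}\big\{f(\gamma(s))-A(\gamma)\big\},
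\]
where $\gamma$ ranges over arcs defined on $[0,s]$. We use two textbook facts
about the first-order equation.

\begin{itemize}
\item[(F1)] (See \cite[Chapters 1 and 2]{Tran} and \cite{CS,Fa}.) The minimum
defining $S_sf$ is attained, $S_{s+r}=S_rS_s$, and $v(y,s)=S_sf(y)$ is the
viscosity solution of $\partial_sv+H(y,\partial_yv)=0$ with $v(\cdot,0)=f$. If
$f$ is $\lambda$-Lipschitz, there is $M(\lambda)\ge\lambda$, depending only on
$H$ and $\lambda$, such that
\begin{equation}\label{eq:lip}
|S_sf(y)-S_{s'}f(y')|\le M(\lambda)\big(|y-y'|+|s-s'|\big)
\qquad(y,y'\in\R^n,\ s,s'\ge0).
\end{equation}

\item[(F2)] (Qualitative homogenization; see \cite{LPV,Ev} and
\cite[Chapter 4]{Tran}.) As $\eps\to0$, the inviscid solutions
\[
U_\eps(x,\tau):=\eps\,(S_{\tau/\eps}\phi_\eps)(x/\eps),\qquad\tau\ge0,
\]
converge locally uniformly to $U(x,\tau):=u(x,T-\tau)$.
\end{itemize}
These facts are often stated for bounded data. Finite speed of propagation
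extends them to all Lipschitz data.

Reversing the direction of arcs shows that $f\mapsto-\cS_s(-f)$ is the operator
$S_s$ of the Tonelli Lagrangian $L(y,-q)$. Hence $\cS$ is also a semigroup and,
after enlarging $M(\lambda)$, it also satisfies \eqref{eq:lip}. Both semigroups
preserve order and commute with the addition of constants, so they do not
increase uniform distances. The semigroup property gives the dynamic programming
inequality
\begin{equation}\label{eq:dp}
S_{s+b-a}f(\gamma(b))\le S_sf(\gamma(a))+A(\gamma)
\qquad\text{for every arc }\gamma:[a,b]\to\R^n\text{ and }s\ge0.
\end{equation}
The case $s=0$, maximized over arcs with a given starting point, reads
\begin{equation}\label{eq:adj}
\cS_rS_rf\le f\qquad(r\ge0).
\end{equation}

\subsection{One-sided Hessian estimates}
The next lemma is well known \cite{CS,Fa}. We include the proof to show what the
constant depends on.

\begin{lem}[Semiconcavity]\label{lem:sc}
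There is $K(\lambda)\ge0$, depending only on $H$ and $\lambda$, such that for
every $\lambda$-Lipschitz $f$, all $y\in\R^n$ and all $|h|\le1$,
\begin{align*}
S_1f(y+h)+S_1f(y-h)-2S_1f(y)&\le K(\lambda)|h|^2,\\
\cS_1f(y+h)+\cS_1f(y-h)-2\cS_1f(y)&\ge-K(\lambda)|h|^2.
\end{align*}
\end{lem}

\begin{proof}
Let $\gamma$ be a minimizer for $S_1f(y)$. The function
$s\mapsto S_sf(\gamma(s))-\int_0^sL(\gamma,\dot\gamma)$ is nonincreasing by
\eqref{eq:dp}, and it takes the same value at $0$ and at $1$. So it is constant,
and \eqref{eq:lip} gives $L(\gamma,\dot\gamma)\le M(\lambda)(|\dot\gamma|+1)$
almost everywhere. By superlinearity, $|\dot\gamma|\le R$ for some
$R=R(H,\lambda)$.

The arcs $s\mapsto\gamma(s)\pm sh$ start at $\gamma(0)$ and end at $y\pm h$.
Using them as competitors, we bound the first second difference by
\[
\int_0^1\big[L(\gamma+sh,\dot\gamma+h)+L(\gamma-sh,\dot\gamma-h)
-2L(\gamma,\dot\gamma)\big]\,ds\le2\Lambda_R|h|^2.
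\]
The second inequality is the first one for $L(y,-q)$ and $-f$.
\end{proof}

From now on we fix the constants
\[
M=M(\ell),\qquad M'=M(M)\ge M,\qquad K=K(M),
\]
which depend only on $H$ and $\ell$.

\section{Convergence rate}\label{s3}

We first compare $U_\eps$ with $U$, and then $w$ with the inviscid solution
$v(y,s)=S_s\phi_\eps(y)$.

\subsection{First-order homogenization}
The estimate in this subsection is \cite[Theorem 1.1]{TY}, and a reader willing
to quote it may go directly to Subsection~\ref{ss:up}. The method of halving a
minimizer and iterating dyadically is that of \cite{Bur,TY}. Our only change is
that the pieces are never joined into a curve: the Lipschitz bound on $U_\eps$
pays for the gaps between them.

\begin{lem}\label{lem:arcs}
Let $\eps>0$, and let $\gamma_1,\dots,\gamma_m$ be arcs with total duration
$\tau/\eps$ and total displacement $(x-z)/\eps$. Then
\[
U_\eps(x,\tau)\le\varphi(z)+\eps\sum_{i=1}^mA(\gamma_i)+m\sqrt n\,M\eps.
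\]
\end{lem}

\begin{proof}
Take one arc $\gamma:[a,b]\to\R^n$, with duration $d$ and displacement $e$, and
any $(\xi,r)\in\R^n\times[0,\infty)$. Choose $k\in\Z^n$ so that
$\xi'=\eps(\gamma(a)+k)$ satisfies $|\xi'-\xi|\le\eps\sqrt n/2$. Since
$A(\gamma+k)=A(\gamma)$, \eqref{eq:dp} gives
$U_\eps(\xi'+\eps e,r+\eps d)\le U_\eps(\xi',r)+\eps A(\gamma)$. By
\eqref{eq:lip}, $U_\eps$ is $M$-Lipschitz in space, so
\[
U_\eps(\xi+\eps e,r+\eps d)\le U_\eps(\xi,r)+\eps A(\gamma)+\sqrt n\,M\eps.
\]
Apply this to $\gamma_1,\dots,\gamma_m$ in turn, starting from $(\xi,r)=(z,0)$.
\end{proof}

\begin{lem}[Hobby--Rice \cite{HR}, Burago \cite{Bur}]\label{lem:half}
For every continuous path $\zeta:[0,b]\to\R^N$ there are at most $(N+1)/2$
subintervals of $[0,b]$ over which the increments of $\zeta$ add up to
$\frac12(\zeta(b)-\zeta(0))$.
\end{lem}

\begin{proof}
We recall the argument given in \cite{TY}. For a unit vector
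$\theta\in\R^{N+1}$, put $s_0=0$ and $s_i=b(\theta_1^2+\dots+\theta_i^2)$. The
map
\[
\theta\longmapsto\sum_{i=1}^{N+1}\operatorname{sgn}(\theta_i)
\big(\zeta(s_i)-\zeta(s_{i-1})\big)\in\R^N
\]
is continuous and odd, so it has a zero by the Borsuk--Ulam theorem. At this
zero, the intervals $[s_{i-1},s_i]$ with $\theta_i>0$ carry half of the total
increment, and so do those with $\theta_i<0$. Take the smaller family.
\end{proof}

\begin{prop}[Tran--Yu]\label{prop:TY}
For all $\eps>0$, we have $|U_\eps-U|\le(n+3)\sqrt n\,M\eps$ on
$\R^n\times[0,\infty)$.
\end{prop}

\begin{proof}
Fix $x\in\R^n$ and $\tau>0$. Let $\gamma:[0,\tau/\eps]\to\R^n$ be a minimizer
for $U_\eps(x,\tau)$, and put $z=\eps\gamma(0)$. Then $\gamma$ has displacement
$(x-z)/\eps$, and $U_\eps(x,\tau)=\varphi(z)+\eps A(\gamma)$.

Lemma~\ref{lem:arcs} at scale $\eps/m$, applied to $m$ copies of $\gamma$, gives
$U_{\eps/m}(x,\tau)\le U_\eps(x,\tau)+\sqrt n\,M\eps$. Letting $m\to\infty$ and
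using (F2), we get $U\le U_\eps+\sqrt n\,M\eps$.

Next apply Lemma~\ref{lem:half} to
$\zeta(s)=\big(s,\gamma(s),\int_0^sL(\gamma,\dot\gamma)\big)\in\R^{n+2}$. It
yields at most $(n+3)/2$ subarcs of $\gamma$ with total duration $\tau/(2\eps)$,
total displacement $(x-z)/(2\eps)$ and total action $A(\gamma)/2$.
Lemma~\ref{lem:arcs} at scale $2\eps$ gives
\[
U_{2\eps}(x,\tau)\le U_\eps(x,\tau)+(n+3)\sqrt n\,M\eps.
\]
Write this with $2^{-j}\eps$ in place of $\eps$ and sum over $j\ge1$. By (F2),
$U_\eps\le U+(n+3)\sqrt n\,M\eps$.
\end{proof}

\subsection{Upper bound}\label{ss:up}
Recall that $v(\cdot,s)=S_s\phi_\eps$ is $M$-Lipschitz for every $s\ge0$. The
two barriers are built from
\[
v^+(\cdot,s)=S_1\,v(\cdot,s),\qquad v^-(\cdot,s)=\cS_1\,v(\cdot,s).
\]

\begin{lem}[Upper bound]\label{lem:up}
We have $w\le v+2M+nK\nu s$ on $\R^n\times[0,\infty)$.
\end{lem}

\begin{proof}
Since $v^+(y,s)=v(y,s+1)$, the function $v^+$ is a Lipschitz viscosity solution
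of the inviscid equation, and $|v^+-v|\le M$. Suppose that a smooth function
$\psi$ touches $v^+$ from below at $(y,s)$, with $s>0$. At that point
$\partial_s\psi+H(y,\partial_y\psi)\ge0$. For small $h$, the second differences
of $\psi(\cdot,s)$ at $y$ are at most those of $v^+(\cdot,s)$, so
Lemma~\ref{lem:sc} gives $\Delta\psi\le nK$. Therefore
\[
\partial_s\psi+H(y,\partial_y\psi)-\nu\Delta\psi\ge-nK\nu.
\]
Thus $v^++M+nK\nu s$ is a supersolution of \eqref{eq:w}. It lies above
$\phi_\eps$ at $s=0$, so it lies above $w$ by Proposition~\ref{prop:comp}.
\end{proof}

\subsection{Lower bound}
The argument is symmetric, once we know that $v^-$ is an exact subsolution of
the inviscid equation. This holds because $\cS_1$ commutes with $\cS_r$.

\begin{lem}[Lower bound]\label{lem:low}
We have $w\ge v-2M'-nK\nu s$ on $\R^n\times[0,\infty)$.
\end{lem}

\begin{proof}
By \eqref{eq:lip} for $\cS$, the function $v^-$ is $M'$-Lipschitz in $y$ and
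$|v^--v|\le M'$. It is $M$-Lipschitz in $s$, because $\cS_1$ does not increase
uniform distances. For $0<r\le s$, the semigroup properties and \eqref{eq:adj}
give
\[
\cS_r\,v^-(\cdot,s)=\cS_1\cS_rS_r\,v(\cdot,s-r)\le\cS_1\,v(\cdot,s-r)
=v^-(\cdot,s-r).
\]
Given $y,q\in\R^n$, evaluate this at $y-rq$, and use the segment from $y-rq$ to
$y$ as a competitor for $\cS_r$. We obtain
\begin{equation}\label{eq:dom}
v^-(y,s)-v^-(y-rq,s-r)\le\int_{-r}^0L(y+\rho q,q)\,d\rho.
\end{equation}

Suppose that a smooth function $\psi$ touches $v^-$ from above at $(y,s)$, with
$s>0$. For small $r$, \eqref{eq:dom} holds with $\psi$ in place of $v^-$.
Dividing by $r$ and letting $r\to0$, we find
$\partial_s\psi+q\cdot\partial_y\psi\le L(y,q)$ at $(y,s)$. As $q$ is arbitrary,
$\partial_s\psi+H(y,\partial_y\psi)\le0$. For small $h$, the second differences
of $\psi(\cdot,s)$ at $y$ are at least those of $v^-(\cdot,s)$, so
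Lemma~\ref{lem:sc} gives $\Delta\psi\ge-nK$. Therefore
\[
\partial_s\psi+H(y,\partial_y\psi)-\nu\Delta\psi\le nK\nu.
\]
Thus $v^--M'-nK\nu s$ is a subsolution of \eqref{eq:w}. It lies below
$\phi_\eps$ at $s=0$, so it lies below $w$ by Proposition~\ref{prop:comp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau=T-t$. Since
$u_\eps(x,t)-U_\eps(x,\tau)=\eps\,(w-v)(x/\eps,\tau/\eps)$,
Lemmas~\ref{lem:up} and~\ref{lem:low} and Proposition~\ref{prop:TY} give
\[
|u_\eps(x,t)-u(x,t)|\le\big(2M'+(n+3)\sqrt n\,M\big)\eps
+nK\eps^{\sigma-1}\tau.
\]
This proves \eqref{eq:rate}, and also \eqref{eq:rateC2} when $\tau\ge\eps$.

Now let $\varphi\in C^2$ have bounded second derivatives, and put
\[
B=\max_{y\in\T^n,\ |p|\le\ell}|H(y,p)|+\|\Delta\varphi\|_{L^\infty}.
\]
As $|\nu\Delta\phi_\eps|\le\eps^\sigma\|\Delta\varphi\|_{L^\infty}$, the
functions $\phi_\eps+Bs$ and $\phi_\eps-Bs$ are a supersolution and a
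subsolution of \eqref{eq:w}. Hence $|u_\eps(x,t)-\varphi(x)|\le B\tau$. Also
$|u(x,t)-\varphi(x)|\le M\tau$, by \eqref{eq:lip} and (F2). So
$|u_\eps-u|\le(B+M)\tau$, which gives \eqref{eq:rateC2} when $\tau\le\eps$.
\end{proof}

\section{Optimality of the rate}\label{s4}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Write $V(y)=1-\cos y$, so that $H=\frac12p^2-V$. The $2\pi$-periodic function
$\chi(y)=-4|\cos(y/2)|$ satisfies $\frac12(\chi')^2=V$ away from its corners,
and these corners are concave. It is therefore a viscosity solution of the cell
problem for $p=0$, with $\overline H(0)=0$. Hence $u\equiv0$.

Let $a(s)=\frac12(1-e^{-2s})$, so that $a'=1-2a$ and $0\le a\le\frac12$. Define
\[
z(y,s)=a(s)V(y)+\nu\int_0^sa(r)\,dr=a(s)V(y)+\frac\nu2\big(s-a(s)\big).
\]
Using $(V')^2\le2V$, $V''=1-V$ and $\nu\le1$, we compute
\[
\partial_sz+\tfrac12(\partial_yz)^2-V-\nu\,\partial_{yy}z
\le(a'+a^2-1+\nu a)V=a(a+\nu-2)V\le0.
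\]
Since $z(\cdot,0)=0$, Proposition~\ref{prop:comp} gives $w\ge z$. By concavity,
$a(s)\ge a(1)\min\{s,1\}\ge\frac13\min\{s,1\}$. Consequently
\[
w(\pi,s)\ge\tfrac32a(s)+\tfrac12\nu s\ge\tfrac12\big(\min\{s,1\}+\nu s\big).
\]
Take $s=(T-t)/\eps$ and multiply by $\eps$.
\end{proof}

\appendix
\section{The comparison principle}\label{app}

For completeness we prove Proposition~\ref{prop:comp}, by the standard doubling
of variables \cite{CIL}.

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Let $\lambda$ be the Lipschitz constant in the hypothesis, and write
$\langle x\rangle=(1+|x|^2)^{1/2}$. Suppose that $f>g$ at some point, and fix
$s_*$ larger than the time of that point. There are $\theta,c>0$ such that, for
all small $\beta,\delta\in(0,1)$, the function
\[
\Phi(x,y,s)=f(x,s)-g(y,s)-\frac{|x-y|^2}{2\delta}-\beta\langle x\rangle
-\frac{\theta}{s_*-s}
\]
has supremum at least $c$ on $\R^{2n}\times[0,s_*)$. On this set
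$f(x,s)-g(y,s)\le C+\lambda|x-y|$, so the supremum is attained at some
$(\hat x,\hat y,\hat s)$. Put $p=(\hat x-\hat y)/\delta$. Varying the space
variable of whichever of $f,g$ is Lipschitz gives $|p|\le\lambda+1$. If
$\hat s=0$, then $c\le\lambda|\hat x-\hat y|\le\lambda(\lambda+1)\delta$. Hence
$\hat s>0$ for small $\delta$.

Apply the parabolic theorem on sums \cite[Theorem 8.3]{CIL} to
$f-\beta\langle\cdot\rangle$ and $g$. It provides numbers $b_1,b_2$ with
$b_1-b_2=\theta/(s_*-\hat s)^2$, and symmetric matrices $X\le Y$, such that
\[
b_1+H\big(\hat x,p+\beta\hat x/\langle\hat x\rangle\big)
\le\nu(\operatorname{tr}X+n\beta),\qquad
b_2+H(\hat y,p)\ge\nu\operatorname{tr}Y.
\]
Here we used $\Delta\langle x\rangle\le n$. Subtracting,
\[
\theta/s_*^2\le H(\hat y,p)
-H\big(\hat x,p+\beta\hat x/\langle\hat x\rangle\big)+n\nu\beta.
\]
We have $|\hat x-\hat y|\le(\lambda+1)\delta$, and $H$ is uniformly continuous
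on $\R^n\times\{|p|\le\lambda+2\}$. So the right-hand side tends to $0$ as
$\beta,\delta\to0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber} P. Bernard, \emph{Existence of $C^{1,1}$ critical sub-solutions of
the Hamilton--Jacobi equation on compact manifolds}, Ann. Sci. \'Ecole Norm.
Sup. (4) \textbf{40} (2007), 445--452.

\bibitem{Bur} D. Burago, \emph{Periodic metrics}, Adv. Soviet Math. \textbf{9}
(1992), 205--210.

\bibitem{CCCPQ} A. D. Calderon, L. Chen, Y. Chen, S. Park and J. Qi, \emph{Sharp
rates for homogenization of viscous Hamilton--Jacobi equations with power-law
kinetic energy}, arXiv:2612.24880.

\bibitem{CCM} F. Camilli, A. Cesaroni and C. Marchi, \emph{Homogenization and
vanishing viscosity in fully nonlinear elliptic equations: rate of convergence
estimates}, Adv. Nonlinear Stud. \textbf{11} (2011), 405--428.

\bibitem{CS} P. Cannarsa and C. Sinestrari, \emph{Semiconcave Functions,
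Hamilton--Jacobi Equations, and Optimal Control}, Birkh\"auser, 2004.

\bibitem{CDI} I. Capuzzo-Dolcetta and H. Ishii, \emph{On the rate of convergence
in homogenization of Hamilton--Jacobi equations}, Indiana Univ. Math. J.
\textbf{50} (2001), 1113--1129.

\bibitem{CD} L.-P. Chaintron and S. Daudin, \emph{Optimal rate of convergence in
the vanishing viscosity for uniformly convex Hamilton--Jacobi equations},
arXiv:2506.13255.

\bibitem{CG} M. Cirant and A. Goffi, \emph{Convergence rates for the vanishing
viscosity approximation of Hamilton--Jacobi equations: the convex case},
arXiv:2502.15495.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to
viscosity solutions of second order partial differential equations}, Bull. Amer.
Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{Ev} L. C. Evans, \emph{Periodic homogenisation of certain fully
nonlinear partial differential equations}, Proc. Roy. Soc. Edinburgh Sect. A
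\textbf{120} (1992), 245--265.

\bibitem{Fa} A. Fathi, \emph{Weak KAM Theorem in Lagrangian Dynamics}, lecture
notes, 2008.

\bibitem{HR} C. R. Hobby and J. R. Rice, \emph{A moment problem in $L_1$
approximation}, Proc. Amer. Math. Soc. \textbf{16} (1965), 665--670.

\bibitem{HI} K. Horie and H. Ishii, \emph{Simultaneous effects of homogenization
and vanishing viscosity in fully nonlinear elliptic equations}, Funkcial. Ekvac.
\textbf{46} (2003), 63--88.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{A remark on regularization in
Hilbert spaces}, Israel J. Math. \textbf{55} (1986), 257--266.

\bibitem{Li} P.-L. Lions, \emph{Generalized Solutions of Hamilton--Jacobi
Equations}, Pitman, 1982.

\bibitem{LPV} P.-L. Lions, G. Papanicolaou and S. R. S. Varadhan,
\emph{Homogenization of Hamilton--Jacobi equations}, unpublished manuscript,
1987.

\bibitem{LWZ} G. Liu, Z. Wang and J. Zhang, \emph{Convergence rate of periodic
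homogenization for Hamilton--Jacobi equations with supercritical viscosity},
arXiv:2611.20638.

\bibitem{LTY} Z. Liu, H. V. Tran and Y. Yu, \emph{Sharp global and almost
everywhere convergence rates for periodic homogenization of viscous quadratic
Hamilton--Jacobi equations}, arXiv:2604.19948.

\bibitem{MTY} H. Mitake, H. V. Tran and Y. Yu, \emph{Rate of convergence in
periodic homogenization of Hamilton--Jacobi equations: the convex setting},
Arch. Ration. Mech. Anal. \textbf{233} (2019), 901--934.

\bibitem{QSTY} J. Qian, T. Sprekeler, H. V. Tran and Y. Yu, \emph{Optimal rate
of convergence in periodic homogenization of viscous Hamilton--Jacobi
equations}, Multiscale Model. Simul. \textbf{22} (2024), 1558--1584.

\bibitem{Tran} H. V. Tran, \emph{Hamilton--Jacobi Equations: Theory and
Applications}, Graduate Studies in Mathematics 213, Amer. Math. Soc., 2021.

\bibitem{TY} H. V. Tran and Y. Yu, \emph{Optimal convergence rate for periodic
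homogenization of convex Hamilton--Jacobi equations}, arXiv:2112.06896.

\bibitem{TZ} S. N. T. Tu and J. Zhang, \emph{On the regularity of stochastic
effective Hamiltonian}, arXiv:2312.15649.

\bibitem{WZ} Z. Wang and J. Zhang, \emph{On the vanishing viscosity limit of
Hamilton--Jacobi equations with nearly optimal discount}, arXiv:2509.17402.

\end{thebibliography}

\end{document}
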